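\documentclass[reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Poisson kernel bounds without spectral assumptions]{Poisson kernel bounds for Schr\"odinger operators without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J08, 35J10, 35K08, 42B15, 42B25, 47D08}

\begin{document}

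\begin{abstract}
We determine exactly when the Poisson kernel of $H=-\Delta+V$ on $\R^d$, $d\geq 3$, is dominated by the free one. The negative part of $V$ lies in $\K_0$, the closure of the test functions in the global Kato norm, and the positive part is only locally integrable. Domination holds for small times if and only if all zero energy states are $O(|x|^{-d})$. On the positive spectral subspace, it holds for large times if and only if they are all $O(|x|^{-d-1})$.

For every real $V\in\K_0$, with any combination of eigenvalues and resonances, we also find the terms that must be added to the free kernel. For large times they are optimal for each individual potential. Heat kernel bounds and the exact $L^p$ range of the Poisson maximal function follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
We study the Poisson semigroup of a Hamiltonian $H=-\Delta+V$ on $\R^d$, $d\geq3$, with a real potential $V=V_+-V_-$. Let $\K_0$ be the closure of $C_c^\infty$ in the global Kato norm
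$$
\|V\|_\K=\sup_{y\in\R^d}\int_{\R^d}\frac{|V(x)|\,dx}{|x-y|^{d-2}}.
$$
We call $V$ \emph{admissible} if $V_-\in\K_0$ and $V_+\in L^1_{loc}$. This includes every real $V\in\K_0$. The operator $H$ is defined as a form sum and has finitely many negative eigenvalues $-\kappa_n^2$, on which we let $\sqrt H=i\kappa_n$. Write $P_+=\one_{(0,\infty)}(H)$ and
$$
K_t=e^{-t\sqrt H}P_+,\qquad p_t(x,y)=\frac t{(t^2+|x-y|^2)^{(d+1)/2}}.
$$
A \emph{zero energy state} is a distributional solution $\psi\in L^\infty\cap H^1_{loc}$ of $-\Delta\psi+V\psi=0$ that tends to $0$ at infinity. These states form a space $\N$. Those not in $L^2$ are called \emph{resonances}.

Beceanu and Goldberg \cite[Proposition 1.1]{BG} considered $d=3$ and $V\in\K_0$, assuming that $\N=\{0\}$ and that $H$ has no positive energy bound states. In that case $P_+$ is the projection on the continuous spectrum. They proved that $|e^{-t\sqrt H}|\les p_t$ for $t\leq1$ and $|K_t|\les p_t$ for $t\geq 1$, so that $|e^{-t\sqrt H}|\les p_t$ for all $t$ if $H\geq0$. We give a necessary and sufficient condition for each of these bounds.

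\begin{theorem}[Domination by the free Poisson kernel]\label{criterion}
Let $d\geq3$ and let $V$ be admissible.
\begin{enumerate}
\item[(i)] $|e^{-t\sqrt H}(x,y)|\les p_t(x,y)$ for $0<t\leq1$ if and only if every zero energy state is $O(|x|^{-d})$.
\item[(ii)] $|K_t(x,y)|\les p_t(x,y)$ for $t\geq1$ if and only if every zero energy state is $O(|x|^{-d-1})$.
\item[(iii)] $|e^{-t\sqrt H}(x,y)|\les p_t(x,y)$ for all $t>0$ if and only if $H\geq0$ and $\N=\{0\}$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the positive spectrum. For $V\in\K_0$, the condition in (ii) is the same as $\N\subset L^1$, by Lemma \ref{multipole}.

The next result says what replaces these bounds when they fail. For $V\in\K_0$, let $\beta$ be the largest integer $\beta\leq d+1$ such that every element of $\ker H$ is $O(|x|^{-\beta})$. Resonances occur only if $d=3$ or $d=4$, and we set $I(r)=r$ or $I(r)=\log(1+r)$, respectively. For $a,b\geq1$ let
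$$
E_t(a,b)=\frac{t^{d-2\beta}}{(ab)^\beta}+\bigg(\frac{a^{-1}+b^{-1}}{t+a+b}\bigg)^{\beta},\qquad
Z_t(a,b)=\frac{t\,(ab)^{2-d}}{(t+a+b)\,I(t+a+b)},
$$
with the convention that $Z_t=0$ if there is no resonance.

\begin{theorem}[Optimal Poisson kernel bounds]\label{majorant}
Let $d\geq3$ and let $V\in\K_0$ be real. With $a=\la x\ra$ and $b=\la y\ra$,
\begin{align}
|K_t(x,y)|&\les p_t(x,y)+E_t(a,b)+Z_t(a,b), && t\geq1,\label{long}\\
|e^{-t\sqrt H}(x,y)|&\les p_t(x,y)+\frac{t}{(a+b)(ab)^\beta}+Z_t(a,b), && 0<t\leq1.\label{short}
\end{align}
The correction $E_t+Z_t$ is the smallest radially decreasing one. Namely, suppose that $|K_t(x,y)|\les p_t(x,y)+M_t(\la x\ra,\la y\ra)$ for $t\geq1$, where $M_t\geq0$ is nonincreasing in each of its two arguments. Then
\be\label{least}
E_t(a,b)+Z_t(a,b)\les M_t(a,b)+t(t+a+b)^{-d-1}\qquad\text{for all } t,a,b\geq1.
\ee
\end{theorem}

The last term in (\ref{least}) is dominated by $p_t(x,y)$. The proof also gives the exact decay rate of $\|K_t\|_{L^1\to L^\infty}$ when it is slower than $t^{-d}$. With a resonance the rate is $t^{-1}$ for $d=3$ and $1/\log t$ for $d=4$. Without one it is $t^{d-2\beta}$ if $\beta<d$.

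\begin{proposition}[Heat kernel bounds]\label{heat}
In the setting of Theorem \ref{majorant}, there is $c>0$ such that for $t\geq1$
$$
|e^{-tH}P_+(x,y)|\les t^{-d/2}e^{-c|x-y|^2/t}+E_{\sqrt t}(a,b)+e^{-c(a+b)^2/t}Z_{\sqrt t}(a,b)+e^{-c(t+a+b)}.
$$
The second term can be omitted if $\ker H=\{0\}$, and the last one if $H\geq0$.
\end{proposition}

\begin{corollary}[The Poisson maximal function]\label{maximal}
In the same setting, let $\gamma=d-2$ if there is a resonance and $\gamma=\min(\beta,d)$ otherwise. For $1<p<\infty$, the map $f\mapsto\sup_{t>0}|K_tf|$ is bounded on $L^p$ if and only if
$$
p=2\qquad\text{or}\qquad\Big|\frac1p-\frac12\Big|<\Big|\frac\gamma d-\frac12\Big|.
$$
For the other values of $p$, even $\sup_{t>0}\|K_t\|_{L^p\to L^p}$ is infinite.
\end{corollary}

\subsection{Discussion of the results}
The closest earlier work is \cite{BG}. Its proof integrates bounds for the wave kernel, which depend on the dimension being three and on the resolvent along the whole positive axis. We use the resolvent only at small negative energies and at zero. This is why embedded eigenvalues, the dimension, and the size of $V_+$ cause no difficulty. Our heat kernel bound does not have the exact Gaussian exponent obtained in \cite{BG}. For $d\geq4$, that exponent can fail even under a small Kato norm, see \cite{BDS}.

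For subcritical operators, Gaussian bounds are known in great generality, see Takeda \cite{Tak} and Devyver \cite{Dev}, and Poisson bounds follow by subordination. Thus part (iii) of Theorem \ref{criterion} is essentially known, and we list it for completeness. Other nonnegative operators are treated in \cite{DS} and \cite{IKO} by means of positive solutions, which do not exist once $H$ has a negative eigenvalue.

For potentials with fast pointwise decay, the effect of zero energy states on local decay rates goes back to Jensen--Kato \cite{JK} and Murata \cite{Mur}. Guillarmou and Hassell \cite{GH} describe the low energy resolvent kernel in all spatial regimes, for smooth potentials with an asymptotic expansion at infinity. The condition $\N\subset L^1$ appears in the dispersive estimates of \cite{Gol} and \cite{Bec}. Exponents like those of Corollary \ref{maximal} appear in the wave operator bounds of \cite{GG} and \cite{Yaj}. Our contribution is the exact criteria and the optimal global kernel bounds, under a scaling-invariant hypothesis and without resolvent expansions.

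The main step is Proposition \ref{window}. It says that a function at frequency $k$ obeys the free Bernstein inequality once a zero energy state is subtracted, and it gives the size of that state. We pass to off-diagonal bounds by finite propagation speed, following Cheeger--Gromov--Taylor \cite{CGT} and Sikora \cite{Sik}. As in \cite{BG}, the bound states make an explicit contribution outside the light cone. The converse statements use Lemma \ref{anti}, a quantitative form of the antilocality of square roots found by Segal and Goodman \cite{SG}.

\section{Notations and preliminary remarks}

Implicit constants may depend on $d$ and $V$. Pointwise statements hold almost everywhere, and functions are real-valued unless a complex factor is displayed. We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\chi_r=\chi(\cdot/r)$, where $0\leq\chi\leq1$ is smooth and radial, equals $1$ on $B(0,1)$, and vanishes outside $B(0,2)$.

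\subsection{A comparison operator}
Let $V$ be admissible. Since $V_-$ is close in $\K$ to a test function, we can fix a ball $B=B(0,R_0)$, $R_0\geq1$, and a positive multiple $U$ of $\one_B$ such that $W=(V+U)_-$ satisfies $\|(-\Delta)^{-1}W\|_\infty\leq1/8$. This remains true if $B$ is enlarged. Put
$$
L=H+U,\qquad G_k=(L+k^2)^{-1}.
$$
By Schur's test $L\geq-\frac12\Delta$. By Khasminskii's lemma $e^{t(\Delta+4W)}1\leq2$, see \cite{Sim}. The Cauchy--Schwarz inequality in the Feynman--Kac formula gives
$$
|e^{t(\Delta+2W)}f|^2\leq2e^{t\Delta}|f|^2,\qquad e^{-tL}(x,y)^2\leq e^{t(\Delta+2W)}(x,y)\,e^{t\Delta}(x,y).
$$
The first inequality and duality imply $e^{t(\Delta+2W)}(x,y)\les t^{-d/2}$. Therefore
\be\label{green}
0\leq e^{-tL}(x,y)\les t^{-d/2}e^{-|x-y|^2/8t},\qquad 0\leq G_k(x,y)\les|x-y|^{2-d}e^{-k|x-y|/2},\quad k\geq0,
\ee
where $G_0(x,y)$ is the increasing limit of $G_k(x,y)$. It follows that $T_k=\one_BG_kU$ is compact and self-adjoint on $L^2(B)$, that $T_k\leq T_0$, and that $T_k\to T_0$ in norm as $k\to0$. Also, $u=G_0Lu$ for compactly supported $u\in D(L)=D(H)$.

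\begin{lemma}\label{states}
Restriction to $B$ is an isomorphism from $\N$ onto $\ker(1-T_0)$, and $\ker H=\N\cap L^2$. Each $\psi\in\N$ satisfies $\psi=G_0U\psi=O(\la x\ra^{2-d})$ and, for $r\geq4R_0$,
\be\label{cacc}
\|H(\chi_r\psi)\|_2\les r^{-2}\|\psi\|_{L^2(r/2\leq|x|\leq4r)},\qquad
\|\psi\|_{L^\infty(|x|\geq2r)}\les r^{-d/2}\|\psi\|_{L^2(|x|\geq r)}.
\ee
The negative spectral subspace of $H$ is spanned by finitely many orthonormal eigenfunctions $f_n$, with eigenvalues $-\kappa_n^2$, and $|f_n(x)|\les e^{-\kappa_n|x|/2}$.
\end{lemma}

\begin{proof}
Let $\psi\in\N$ and $\eta\in C_c^\infty$. Then $\eta\psi$ is in the form domain. Since $C_c^\infty$ is a form core \cite{Sim2}, we get $\eta\psi\in D(H)$ and
$$
H(\eta\psi)=-2\nabla\eta\cdot\nabla\psi-\psi\Delta\eta,\qquad
\la H(\eta\psi),\eta\psi\ra=\|\psi\nabla\eta\|_2^2,\qquad
\eta\psi=G_0\big(U\eta\psi+H(\eta\psi)\big).
$$
If $\eta=0$ on $B$, the second identity gives the Caccioppoli inequality $\|\nabla(\eta\psi)\|_2^2\leq2\|\psi\nabla\eta\|_2^2$. This proves the first bound in (\ref{cacc}). For the second, use the third identity and (\ref{green}), with $\eta$ a translate of $\chi_{r/4}$. Taking instead $\eta=\chi_r$ and letting $r\to\infty$, we obtain $\psi=G_0U\psi$, because $\psi$ vanishes at infinity.

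Conversely, let $u=T_0u$. Iterating shows that $u$ is bounded. The functions $G_kUu$ are uniformly $O(\la x\ra^{2-d})$, and $\|\nabla G_kUu\|_2^2\leq2\la Uu,G_kUu\ra\les1$. Passing to the limit in their equation gives $G_0Uu\in\N$.

If $H\psi=0$, then $\psi=G_kU\psi+k^2G_k\psi$. The last term tends to $0$ in $L^2$ since $\ker L=\{0\}$, so $\psi\in\N$. If $\psi\in\N\cap L^2$, then $H(\chi_r\psi)\to0$ by (\ref{cacc}), so $\psi\in\ker H$.

By the Birman--Schwinger principle, the dimension of the negative spectral subspace is at most the number of eigenvalues of $T_0$ above $1$. Finally, $f_n=G_{\kappa_n}Uf_n$ gives the decay of $f_n$.
\end{proof}

\subsection{Separating the zero energy states}
Fix a basis $\{\psi_j\}$ of $\N$ that contains an orthonormal basis of $\ker H$. After enlarging $B$, the $\psi_j$ and $f_n$ are linearly independent on $B$. Choose $\varphi_j\in C_c^\infty(B)$ with $\la\varphi_i,\psi_j\ra=\delta_{ij}$ and $\la\varphi_j,f_n\ra=0$, and define
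$$
u^\flat=u-\sum_j\la u,\varphi_j\ra\psi_j.
$$
If $P_0$ is the projection on $\ker H$, then $P_0\varphi_j=\psi_j$ when $\psi_j\in L^2$, and $P_0\varphi_j=0$ otherwise.

The orthogonal complement of the $\varphi_j$ in $L^2(B)$ is a closed complement of $\ker(1-T_0)$, so $1-T_0$ is bounded below on it. Since $T_k\to T_0$, for all small $k\geq0$ we have
\be\label{fredholm}
\|u^\flat\|_{L^2(B)}\les\|u^\flat-G_kUu^\flat\|_{L^2(B)}.
\ee

When $V\in\K_0$ we use the following basis, which is constructed in Appendix \ref{app}.

\begin{lemma}\label{basis}
Let $V\in\K_0$. Then $\beta\geq d-2$ and $\beta>d/2$. The space $\ker H$ has an orthonormal basis $\psi_j$, $j\geq1$, such that
$$
\psi_j(x)=|x|^{-\beta}\big(Y_j(x/|x|)+o(1)\big).
$$
Here the $Y_j$ are mutually orthogonal spherical harmonics of degree $\beta-d+2$, possibly zero, and $Y_1\neq0$ if $\beta\leq d$.

If there is a resonance, then $d\in\{3,4\}$, $\beta\geq d-1$, and $\N=\R\psi_0\oplus\ker H$, where $\psi_0(x)=|x|^{2-d}(1+o(1))$. Moreover $\sup_{r\geq1}|\la\psi_0,\chi_r\psi_j\ra|<\infty$ for $j\geq1$.
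\end{lemma}

\subsection{Finite propagation speed}
The operator $\cos(s\sqrt H)$ enlarges supports by at most $|s|$. This is classical for bounded potentials. It extends to admissible ones by truncation, since the truncated operators have a common lower bound and converge in the strong resolvent sense. Hence, if $h$ is an even Schwartz function with Fourier support in $[-r,r]$, then $h(\sqrt H)$ enlarges supports by at most $r$.

We fix one such function $F$, the Fourier transform of an even probability density on $[-1,1]$ of Gevrey class $4/3$. Then $F(0)=1$, $F\geq1/2$ on $[-1,1]$, and
\be\label{F}
|F(z)|\leq e^{|\operatorname{Im}z|}\quad(z\in\mathbb C),\qquad|F(\lambda)|\les e^{-|\lambda|^{2/3}}\quad(\lambda\in\R).
\ee

\section{Spectral projection bounds}

The upper bounds are proved in two cases. In each we define a weight $w$ and two functions $\theta,\nu$ of $r\geq1$.

\medskip\noindent\textbf{Case (E).} $V$ is admissible and all zero energy states are $O(|x|^{-\beta})$, for an integer $\beta$ with $d-2\leq\beta\leq d+1$ and $\beta>d/2$. In particular there is no resonance. Put
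$$
w(x)=\la x\ra^{-\beta},\qquad\theta(r)=r^{\max(d-\beta,0)},\qquad\nu(r)=r^{-d}\theta(r)^2.
$$

\noindent\textbf{Case (R).} $V\in\K_0$ and there is a resonance. Put
$$
w(x)=\la x\ra^{2-d},\qquad\theta(r)=r^2/I(r),\qquad\nu(r)=1/I(r).
$$

By Lemma \ref{basis}, each $V\in\K_0$ falls under one of these cases. Let $\theta(r)=\theta(1)$ for $r\leq1$. Then $\theta$ is nondecreasing, $r^{-d/2}\theta(r)$ is nonincreasing, and $|\psi_j|\les w$ for all $j$. Write $\Pi_k=\one_{(k^2/4,k^2]}(H)$.

\begin{proposition}\label{window}
In cases (E) and (R), if $k>0$, $f=\Pi_kf$, and $\|f\|_2\leq1$, then
$$
\|f^\flat\|_\infty\les k^{d/2},\qquad|\la f,\varphi_j\ra|\les k^{d/2}\theta(1/k).
$$
\end{proposition}

\begin{proof}
Let $A$ and $\alpha_j$ be the suprema of $\|f^\flat\|_\infty$ and $|\la f,\varphi_j\ra|$ over all such $f$. Clearly $\alpha_j\les1$. For $s=\min(1,k^{-2})$ we have $e^{-sH}(x,y)\les e^{-sL}(x,y)$, so writing $f=e^{-sH}e^{sH}f$ gives $A\les\max(1,k)^{d/2}$. Thus $A$ is finite, and we may assume that $r=1/k$ is large.

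\emph{Step 1: a bound for $A$.} Let $g=k^{-2}Hf$, which satisfies the same hypotheses as $f$. We have $f=G_k(Uf+k^2g+k^2f)$. By the resolvent identity, $\psi_j=G_k(U\psi_j+k^2\psi_j)$. Therefore
$$
f^\flat=G_kUf^\flat+k^2G_k(g+f^\flat).
$$
Splitting the kernel at a small fixed distance from the diagonal gives $\|G_kUu\|_\infty\leq\frac12\|u\|_\infty+C\|u\|_{L^2(B)}$. With (\ref{fredholm}), this yields $\|f^\flat\|_\infty\les k^2\|G_k(g+f^\flat)\|_\infty$.

Now split the kernel at $|x-y|=\epsilon r$. Up to zero energy states, $g+f^\flat$ equals both $g^\flat+f^\flat$ and $g+f$. Near the diagonal we use the first form, which contributes $O(\epsilon^2A)$. Away from it we use the second, which contributes $O_\epsilon(r^{-d/2})$ by Cauchy--Schwarz. Fixing a small $\epsilon$, we obtain
\be\label{A}
A\les r^{-d/2}+r^{-2}\sum_j\alpha_j\big\|G_k|\psi_j|\big\|_\infty.
\ee
We shall use that $\|G_k\la x\ra^{-s}\|_\infty\les\int|z|^{2-d}e^{-k|z|/2}\la z\ra^{-s}dz$. This is $O(r)$ for $s=1$, $O(\log r)$ for $s=2$, and $O(1)$ for $s>2$.

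\emph{Step 2: case (E) with $\beta<d$.} Either $\beta>2$, or $\beta=2$ and $d=3$. In both cases $\|G_kw\|_\infty\les r^{\beta+2-d}$. So (\ref{A}) gives $A\les r^{-d/2}+r^{\beta-d}\sum_j\alpha_j$.

On the other hand, $f\perp\psi_j$, so $\la f,\varphi_j\ra=-\la f^\flat,\psi_j\ra$. Split this integral at $|x|=\epsilon r$. Since $\|f^\flat\|_2\les1$,
$$
\alpha_j\les A(\epsilon r)^{d-\beta}+(\epsilon r)^{d/2-\beta}.
$$
For a small fixed $\epsilon$, the two inequalities imply $A\les r^{-d/2}$ and $\alpha_j\les r^{d/2-\beta}$.

\emph{Step 3: case (E) with $\beta\geq d$.} Step 2 with exponent $d-1$ gives $A\les r^{-d/2}$ and $\alpha_j\les r^{1-d/2}$. It remains to show that $|\la f^\flat,\psi_j\ra|\les r^{-d/2}$. For $\beta=d$, taking absolute values would lose a logarithm. We claim instead that, for compactly supported $v\in D(H)\cap L^\infty$,
\be\label{nolog}
|\la v,\psi_j\ra|\les Q(v):=\|v\|_\infty+\int|Hv|\la x\ra^{2-d}dx.
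\ee
Indeed, $\Delta v\in L^1$, and Kato's inequality \cite{Kat} gives $\Delta|v|\geq V|v|-|Hv|$. Pairing with the superharmonic function $\la x\ra^{2-d}$ and using $\|V_-\|_\K<\infty$, we get $\int V_+|v|\la x\ra^{2-d}\les Q(v)$. Hence $\int|\Delta v|\la x\ra^{2-d}\les Q(v)$. Since $|\nabla v|\les|x|^{1-d}*|\Delta v|$ and $|x|^{1-d}*\la x\ra^{1-d}\les\la x\ra^{2-d}$, also $\int|\nabla v|\la x\ra^{1-d}\les Q(v)$. Finally, $\la H(|x|^2v),\psi_j\ra=0$ means that
$$
2d\la v,\psi_j\ra=\big\la|x|^2Hv-4x\cdot\nabla v,\psi_j\big\ra.
$$
As $|\psi_j|\les\la x\ra^{-d}$, this proves (\ref{nolog}).

Take $v=\chi_rf^\flat$, so that $Hv=\chi_rHf-2\nabla\chi_r\cdot\nabla f^\flat-f^\flat\Delta\chi_r$. The bounds already obtained give
$$
|Hf|=r^{-2}|g|\les r^{-d/2}\big(r^{-2}+\la x\ra^{-d}\big),\qquad
\tfrac12\|\nabla f^\flat\|_2^2\leq\la Hf,f^\flat\ra+\la Uf^\flat,f^\flat\ra\les r^{-2}.
$$
So the last two terms of $Hv$ are $O(r^{-2})$ in $L^2$, and they are supported in $r\leq|x|\leq2r$. It follows that $Q(v)\les r^{-d/2}$. The remaining part $\la(1-\chi_r)f^\flat,\psi_j\ra$ is $O(r^{-d/2})$ by Cauchy--Schwarz.

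\emph{Step 4: case (R).} For $j\geq1$ we have $|\psi_j|\les\la x\ra^{1-d}$ and $\alpha_j\les1$. As $d\leq4$, these terms contribute $O(r^{-d/2})$ to (\ref{A}). Thus
\be\label{AR}
A\les r^{-d/2}+r^{-2}I(r)\alpha_0.
\ee
Let $\rho=\epsilon r$. Orthogonality to $\psi_0$ is replaced by the following consequence of (\ref{cacc}):
$$
|\la f,\chi_\rho\psi_0\ra|=|\la H^{-1}f,H(\chi_\rho\psi_0)\ra|\les r^2\rho^{-d/2}.
$$
Insert $f=f^\flat+\sum_j\la f,\varphi_j\ra\psi_j$. Using $\la\psi_0,\chi_\rho\psi_0\ra\asymp I(\rho)$ and Lemma \ref{basis}, we find $I(\rho)\alpha_0\les r^2\rho^{-d/2}+1+A\rho^2$. By concavity $I(r)\leq I(\rho)/\epsilon$, so
$$
r^{-2}I(r)\alpha_0\leq C_\epsilon r^{-d/2}+C\epsilon A.
$$
With (\ref{AR}), this proves the bounds for $A$ and $\alpha_0$.

For $j\geq1$, orthogonality gives $|\la f,\chi_r\psi_j\ra|\leq\|\psi_j\|_{L^2(|x|>r)}\les r^{1-d/2}$. Expand $f$ in the same way. The matrix $\la\psi_i,\chi_r\psi_j\ra$, $i,j\geq1$, is close to the identity, and $\la\psi_0,\chi_r\psi_j\ra$ is bounded. Therefore $\alpha_j\les r^{1-d/2}+Ar+\alpha_0\les r^{-d/2}\theta(r)$.
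\end{proof}

\begin{corollary}\label{mult}
In cases (E) and (R), let $S=m(\sqrt H)P_+$, where $m$ is real and $|m(\lambda)|\leq(1+r\lambda)^{-d-1}$ for $\lambda>0$. If $r\leq1$, then $|S(x,y)|\les r^{-d}$. If $r\geq1$, then
\begin{align}
|\la S\varphi_i,\varphi_j\ra|&\les\nu(r),\label{S1}\\
S\varphi_i(y)&=\sum_j\la S\varphi_i,\varphi_j\ra\psi_j(y)+O\big(r^{-d}\theta(r)\big),\label{S2}\\
S(x,y)&=\sum_i\psi_i(x)\,S\varphi_i(y)+O\big(r^{-d}+r^{-d}\theta(r)w(y)\big).\label{S3}
\end{align}
In particular, with $a=\la x\ra$ and $b=\la y\ra$,
\begin{align}
|S\varphi_i(y)|&\les r^{-d}\theta(r)&&\text{if }b\geq r,\label{S4}\\
|S(x,y)|&\les r^{-d}+\one_{a+b\leq10r}\,(E_r+Z_r)(a,b)&&\text{if }|x-y|\leq8r.\label{S5}
\end{align}
The term $E_r$ is needed only in case (E) with $\beta<d$.
\end{corollary}

\begin{proof}
For $u\in L^1\cap L^2$ let $u^\sharp=u-\sum_j\la u,\psi_j\ra\varphi_j$. Then $\la f,u^\sharp\ra=\la f^\flat,u\ra$, so Proposition \ref{window} says that
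\be\label{dual}
\|\Pi_ku^\sharp\|_2\les k^{d/2}\|u\|_1,\qquad\|\Pi_k\varphi_j\|_2\les k^{d/2}\theta(1/k).
\ee
Decompose $P_+$ as the sum of $\Pi_k$ over $k=2^n/r$, $n\in\mathbb Z$, and apply Cauchy--Schwarz to each term. This leads to the sums
$$
\sum_k(1+rk)^{-d-1}k^d\theta(1/k)^l,\qquad l=0,1,2.
$$
For $r\leq1$ all three are $O(r^{-d})$. For $r\geq1$ they are $O(r^{-d})$, $O(r^{-d}\theta(r))$, and $O(\nu(r))$. They are dominated by geometric series, except for $l=2$ in case (R) with $d=4$. There we use $\sum_{n\geq0}I(2^nr)^{-2}\les I(r)^{-1}$. Thus, for $r\geq1$, we get (\ref{S1}) and
$$
|\la S\varphi_i,v^\sharp\ra|\les r^{-d}\theta(r)\|v\|_1,\qquad|\la Su^\sharp,v^\sharp\ra|\les r^{-d}\|u\|_1\|v\|_1.
$$
These give (\ref{S2}) and (\ref{S3}), and the bound for $r\leq1$ follows in the same way. Together, (\ref{S1})--(\ref{S3}) imply
$$
|S(x,y)|\les r^{-d}+r^{-d}\theta(r)\big(w(x)+w(y)\big)+\nu(r)w(x)w(y).
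$$
For $a+b\leq10r$ this is (\ref{S5}), by the definitions of $\theta$ and $\nu$. For $b\geq r$ we have $\theta(r)w(y)\les1$ and $\nu(r)w(y)\les r^{-d}\theta(r)$. This proves (\ref{S4}). It also completes (\ref{S5}), because $a+b>10r$ and $|x-y|\leq8r$ force $a,b\geq r$.
\end{proof}

\section{Poisson kernel bounds}\label{upper}

\begin{proposition}\label{poisson}
The bounds (\ref{long}) and (\ref{short}) hold in cases (E) and (R).
\end{proposition}

\begin{proof}
Let $\zeta$ be an even smooth cutoff on $\R$ with $0\leq\zeta\leq1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $r\geq t$, write $e^{-t|\lambda|}=h(\lambda)+m(\lambda)$, where
$$
h(\lambda)=\frac1\pi\int_\R\zeta(s/r)\frac{t\cos(s\lambda)}{t^2+s^2}\,ds.
$$
The $l$-th derivative of $(1-\zeta(s/r))\,t/(t^2+s^2)$ has $L^1$ norm $O(tr^{-1-l})$. So $|m(\lambda)|\les\frac tr(1+r|\lambda|)^{-d-1}$, and Corollary \ref{mult} applies to $S=m(\sqrt H)P_+$ with an extra factor $t/r$. Note also that $h(0)=1+O(t/r)$ and $|h(i\kappa)|\leq e^{\kappa r}$.

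By finite propagation speed, the kernel of $h(\sqrt H)$ vanishes for $|x-y|>r$. Hence
\begin{align}
K_t(x,y)&=S(x,y)-h(0)P_0(x,y)-\sum_nh(i\kappa_n)f_n(x)f_n(y),&&|x-y|>r,\label{out}\\
K_t\varphi_j(y)&=S\varphi_j(y)-h(0)P_0\varphi_j(y),&&|y|>r+R_0.\label{outphi}
\end{align}
Here $|P_0(x,y)|\les(ab)^{-\beta}$. If $|x-y|\geq4r$, then Lemma \ref{states} gives
\be\label{neg}
e^{\kappa_nr}|f_n(x)f_n(y)|\les e^{-\kappa_n(|x|+|y|)/4}\les e^{-c(a+b)}.
\ee

If $|x-y|\leq4t$, apply Corollary \ref{mult} directly to $K_t$ with $r=t$. This gives (\ref{long}). It also gives (\ref{short}), since $e^{-t\sqrt H}-K_t$ has a uniformly bounded kernel.

Otherwise choose $r=2^lt$, $l\geq0$, with $4r<|x-y|\leq8r$. Then $p_t(x,y)\asymp tr^{-d-1}$ and $a+b>4r$. If $r\geq1$, then $E_r\asymp(ab)^{-\beta}$. If also $a+b\leq10r$, then $\frac trZ_r\asymp Z_t$. If instead $a+b>10r$, then $(ab)^{-\beta}\leq r^{-2\beta}\leq r^{-d}$. So by Corollary \ref{mult}, for every value of $r$,
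\be\label{far}
|S(x,y)|+|m(0)P_0(x,y)|\les p_t(x,y)+\frac t{(a+b)(ab)^\beta}+Z_t(a,b).
\ee
For $t\geq1$ we have $(ab)^{-\beta}\les E_t$, and the sum in (\ref{out}) is $O(r^{-d-1})$ by (\ref{neg}). This proves (\ref{long}).

For $t\leq1$, adding the nonpositive spectrum to (\ref{out}) gives
$$
e^{-t\sqrt H}(x,y)=S(x,y)+m(0)P_0(x,y)+\sum_n\big(e^{-it\kappa_n}-h(i\kappa_n)\big)f_n(x)f_n(y).
$$
Since $\cosh(\kappa_ns)-1\les s^2e^{\kappa_n|s|}$, we have $|h(i\kappa_n)-h(0)|\les tre^{\kappa_nr}$. Also $|e^{-it\kappa_n}-h(0)|\les t+t/r$. By (\ref{neg}), the sum is $O(t(r+r^{-1})e^{-cr})=O(tr^{-d-1})$. With (\ref{far}) this proves (\ref{short}).
\end{proof}

This proves the upper bounds in Theorem \ref{majorant} and the sufficiency statements in Theorem \ref{criterion}. Indeed, for $\beta=d$ the middle term of (\ref{short}) is $O(t(a+b)^{-d-1})$. For $\beta=d+1$ and $t\geq1$ we have $E_t\les(t+a+b)^{-d-1}$. Both are dominated by $p_t$. Under the conditions of (iii), $P_+$ is the identity, so (i) and (ii) apply.

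\section{Necessity and optimality}

\subsection{Two consequences of finite propagation speed}
In this subsection $V$ is any admissible potential.

\begin{lemma}\label{lower}
For $r\geq R_0$,
$$
\|F(r\sqrt H)P_+\varphi_j\|_2\geq
\begin{cases}
\|\psi_j\|_{L^2(|x|>2r)}&\text{if }\psi_j\in L^2,\\
\|\psi_j\|_{L^2(|x|<2r)}^{-1}&\text{if }\psi_j\notin L^2.
\end{cases}
$$
Consequently, if $\|\Pi_k\varphi_j\|_2\les k^{d/2}$ for all $j$ and $k$, then every zero energy state is $O(|x|^{-d})$.
\end{lemma}

\begin{proof}
The function $v=F(r\sqrt H)\varphi_j$ is supported in $|x|\leq2r$. If $\psi_j\in L^2$, then $P_+v=v-\psi_j$, which gives the first bound.

Otherwise $P_+v=v$. The function $s\mapsto\la\cos(s\sqrt H)\varphi_j,\chi_{4r}\psi_j\ra$ is even and equals $1$ at $0$. Its second derivative vanishes for $|s|\leq r$, because $H(\chi_{4r}\psi_j)$ is supported in $|x|\geq4r$. Hence $\la v,\psi_j\ra=1$, which gives the second bound.

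Under the last hypothesis, $\|F(r\sqrt H)P_+\varphi_j\|_2\les r^{-d/2}$. Since $\|\psi_j\|_{L^2(|x|<2r)}\les r^{1/2}$, there is no resonance. The first bound and (\ref{cacc}) then give the decay.
\end{proof}

The next lemma shows that the low frequencies of $\varphi_j$ can be detected in the tail of $e^{-t\sqrt H}\varphi_j$.

\begin{lemma}\label{anti}
Let $\varphi$ be one of the $\varphi_j$ and $\omega(k)=\|\Pi_k\varphi\|_2$. For every $\epsilon>0$ there are $\delta,C>0$ such that, whenever $t>0$ and $\delta r\geq\max(t,R_0)$,
$$
\omega(1/r)\leq\epsilon\sum_{n\in\mathbb Z}2^{-d|n|}\omega(2^n/r)+C\,\frac rt\,\|e^{-t\sqrt H}\varphi\|_{L^2(|y|>\delta r)}.
$$
\end{lemma}

\begin{proof}
We first show that, if $u\in D(H^2)$ is supported in $|x|\leq\rho$, then
\be\label{uncertainty}
\|Hu\|_2\les\rho^2\|H^2u\|_2.
\ee
The function $v=Hu$ is supported in the same ball, and $\la v,\psi_j\ra=\la u,H(\chi_{2\rho}\psi_j)\ra=0$. From $v=G_0Lv$ we get $v^\flat=G_0Uv^\flat+G_0Hv$. Let $s=2d/(d-2)$. The Hardy--Littlewood--Sobolev and H\"older inequalities give $\|G_0Hv\|_s\les\|Hv\|_{s'}\les\rho\|Hv\|_2$. By (\ref{fredholm}) with $k=0$, the same bound holds for $\|v^\flat\|_{L^2(B)}$, and hence for $\|v^\flat\|_s$. Therefore
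$$
\|v\|_2^2=\la v,v^\flat\ra\leq\|v\|_{s'}\|v^\flat\|_s\les\rho^2\|v\|_2\|Hv\|_2,
$$
which is (\ref{uncertainty}).

For $0<\sigma\leq1$ let $g(\lambda)=F(\sigma\lambda)F(\sqrt\lambda)$. This function is entire, because $F$ is even. By (\ref{F}) it has exponential type at most $\sigma$ and decays rapidly in both directions along $\R$. By the Paley--Wiener theorem it is a Schwartz function with Fourier support in $[-\sigma,\sigma]$. The same holds for the even functions $g_1,g_2$ defined by $g(\lambda)=g_1(\lambda)+\lambda g_2(\lambda)$.

Let $\Sigma$ be the sum in the statement. We have $g\geq1/4$ on $[0,1]$ and $|g(\lambda)|\leq|F(\sqrt\lambda)|$ for $\lambda\geq0$. Since $\varphi$ has no negative spectral component, uniformly in $\sigma$,
\be\label{g}
\|(r^2H)^dg(r\sqrt H)\varphi\|_2\ges\omega(1/r),\qquad\|(r^2H)^{d+1}g(r\sqrt H)\varphi\|_2\les\Sigma.
\ee

Assume $\sigma r\geq R_0$ and $t\leq r$. Let $\xi=\one_{|y|>4\sigma r}e^{-t\sqrt H}\varphi$ and
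$$
u=g_1(r\sqrt H)\varphi+\frac rt\,g_2(r\sqrt H)\big(\varphi-e^{-t\sqrt H}\varphi+\xi\big).
$$
The function in parentheses is supported in $|y|\leq4\sigma r$, so $u$ is supported in $|y|\leq5\sigma r$. For $l=d$ and $l=d+1$,
\be\label{u}
\big\|(r^2H)^l\big(u-g(r\sqrt H)\varphi\big)\big\|_2\leq C_\sigma\Big(\frac tr\,\Sigma+\frac rt\|\xi\|_2\Big).
\ee
The first term comes from $|\frac rt(1-e^{-t\lambda/r})-\lambda|\leq\frac tr\lambda^2$. For the second, $(r^2H)^lg_2(r\sqrt H)$ has norm at most $C_\sigma$ on the nonnegative spectral subspace. The component of $\xi$ along $f_n$ contributes at most
$$
C_\sigma r^{2l}e^{\sigma r\kappa_n}\|f_n\|_{L^2(|y|>4\sigma r)}\|\xi\|_2\leq C_\sigma'\|\xi\|_2.
$$

Apply (\ref{uncertainty}) to $H^{d-1}u$. With (\ref{g}) and (\ref{u}), this gives
$$
\omega(1/r)\leq\Big(C\sigma^2+C_\sigma\frac tr\Big)\Sigma+C_\sigma\frac rt\|\xi\|_2.
$$
Choose first $\sigma$ and then $\delta\leq\sigma$ small enough.
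\end{proof}

\subsection{Necessity in Theorem \ref{criterion}}
(i) The bound at $t=1$ implies $\|e^{-\sqrt H}\varphi_j\|_{L^2(|y|>\rho)}\les\rho^{-1-d/2}$. By Lemma \ref{anti},
$$
\omega(k)\leq\epsilon\sum_n2^{-d|n|}\omega(2^nk)+C_\epsilon k^{d/2}
$$
for small $k$. Since $\omega$ is bounded, this holds for all $k>0$. For $\eta>0$, the number $N_\eta=\sup_k\omega(k)(k+\eta)^{-d/2}$ is finite and satisfies $N_\eta\leq\epsilon N_\eta\sum_n2^{-d|n|/2}+C_\epsilon$. Fix a small $\epsilon$ and let $\eta\to0$. We get $\omega(k)\les k^{d/2}$, and Lemma \ref{lower} applies.

(ii) Since $\Pi_k\leq eK_{1/k}$ as operators, the assumed bound gives $\|\Pi_k\varphi_j\|_2^2\les k^d$. By Lemma \ref{lower} we are in case (E) with $\beta=d$. Use (\ref{outphi}) with $t=1$ and $2r\leq|y|\leq4r$, together with (\ref{S4}). For large $r$,
$$
h(0)\psi_j(y)=S\varphi_j(y)-K_1\varphi_j(y)=O(r^{-d-1}),\qquad h(0)\geq\tfrac12.
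$$

(iii) The assumed bound implies that $\|e^{-t\sqrt H}f\|_2\to0$ as $t\to\infty$, for every $f\in L^2$. So $H$ has no eigenvalue in $(-\infty,0]$. By (i), $\N=\ker H=\{0\}$. \qed

\subsection{Optimality in Theorem \ref{majorant}}
From now on $V\in\K_0$, and $\beta$ is as in the introduction. Let $\iota=0$ in case (R), and $\iota=1$ in case (E) with $\beta\leq d$. In the remaining case (\ref{least}) is trivial.

\begin{lemma}\label{sharp}
For large $t$ we have $\la K_t\varphi_\iota,\varphi_\iota\ra\asymp\nu(t)$. In case (R), there is also $N\geq2$ such that
\begin{align}
K_t\varphi_0(y)&\ges\nu(t)w(y)&&\text{for }N\leq|y|\leq t/N,\label{near}\\
\|K_t\varphi_0\|_{L^\infty(b\leq|y|\leq Nb)}&\ges tb^{-d-1}\theta(b)&&\text{for }t\geq1,\ b\geq Nt.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Lemmas \ref{basis} and \ref{lower} give $\|F(t\sqrt H)P_+\varphi_\iota\|_2^2\ges\nu(t)$. For all $\lambda>0$ and $s\geq1$,
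$$
F(\lambda)^2\leq e^{s}e^{-\lambda}+Cs^{-1}(1+\lambda)^{-d-1}.
$$
Taking $s$ large and using (\ref{S1}) proves the first claim. In case (R), (\ref{S1}) and (\ref{S2}) give
$$
K_t\varphi_0(y)=\la K_t\varphi_0,\varphi_0\ra\psi_0(y)+\nu(t)\,O\big(\la y\ra^{1-d}+t^{2-d}\big).
$$
This proves (\ref{near}) for some $N=N_1$.

For (\ref{tail}), let $\omega(k)=\|\Pi_k\varphi_0\|_2$ and $\Omega(r)=r^{-d/2}\theta(r)$. By (\ref{dual}),
\be\label{omega}
\omega(2^n/r)\les\max(1,2^{nd/2})\,\Omega(r).
\ee
For large $r$ and $2r<|y|<3r$, we have $F(r\sqrt H)\varphi_0(y)=0$, while $K_{3N_1r}\varphi_0(y)\ges r^{-d}\theta(r)$ by (\ref{near}). Take the $L^2$ norm of the difference. Since $|e^{-3N_1\lambda}-F(\lambda)|\les\min(\lambda,\lambda^{-d})$,
$$
\Omega(r)\les\sum_n\min(2^n,2^{-dn})\,\omega(2^n/r).
$$
By (\ref{omega}), the terms with large $|n|$ can be absorbed on the left. So there are $c_1,C_1>0$ such that every interval $[\rho,C_1\rho]$ with $\rho$ large contains a point $r$ with $\omega(1/r)\geq c_1\Omega(r)$.

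In Lemma \ref{anti}, use (\ref{omega}) to choose $\epsilon$ so that the first term is at most $\frac12c_1\Omega(r)$. Apply the lemma at such a point $r\in[b/\delta,C_1b/\delta]$. For large $b\geq t$ we obtain
$$
\|K_t\varphi_0\|_{L^2(|y|>b)}\ges tb^{-1}\Omega(b).
$$
By (\ref{outphi}) and (\ref{S4}), $|K_t\varphi_0(y)|\les t|y|^{-d-1}\theta(|y|)$ for $|y|>2\max(t,R_0)$. So the region $|y|>Nb$ contributes only $O(N^{-1}tb^{-1}\Omega(b))$. A large $N\geq N_1$ gives (\ref{tail}).
\end{proof}

\begin{proof}[Proof of (\ref{least})]
Write $E=E_t(a,b)$, $Z=Z_t(a,b)$, $q=t(t+a+b)^{-d-1}$, and $\mathcal M=M_t(a,b)+q$. Since $K_t$ is symmetric, we may assume $a\leq b$.

Let $\Lambda$ be a large constant. Replacing $(a,b)$ by $(\Lambda a,\Lambda^2b)$ or $(\Lambda a,\Lambda^4b)$ changes $E$, $Z$, $q$ by bounded factors and does not increase $M_t$. So we may assume that
$$
a\geq\Lambda,\qquad b\geq\Lambda a,\qquad\text{and either }b\geq\Lambda t\text{ or }b\leq t/\Lambda.
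$$
Below, $o(\cdot)$ refers to $\Lambda\to\infty$. We take $a\leq|x|\leq2a$ and $b\leq|y|\leq Nb$. The hypothesis then gives $|K_t(x,y)|\les\mathcal M$.

Put $Y_0=1$, $\beta_0=d-2$, and $\beta_j=\beta$ for $j\geq1$. Let $\A_i^au$ be the mean of $u(x)Y_i(x/|x|)$ over $a\leq|x|\leq2a$. By Lemma \ref{basis},
$$
\A_i^a\psi_j=a^{-\beta_j}\big(c_i\delta_{ij}+o(1)\big),\qquad c_i>0\text{ if }Y_i\neq0.
$$

\emph{Suppose $b\geq\Lambda t$.} Then $E\asymp(ab)^{-\beta}$, and $Z\asymp a^{2-d}q\theta(b)$ in case (R). Use (\ref{out}) and (\ref{neg}) with $r=b/8$, and expand $S$ by (\ref{S3}). By (\ref{S4}), $|S\varphi_j(y)|\les q\theta(b)$. For $j\geq1$, the product $\psi_j(x)S\varphi_j(y)$ is therefore $O(Et/b)$ in case (E) and $O(Z/a)$ in case (R). With (\ref{outphi}) we obtain
$$
K_t(x,y)=\psi_0(x)\,K_t\varphi_0(y)-\sum_{j\geq1}\psi_j(x)\psi_j(y)+O(q)+o(E+Z).
$$
The first term is $O(Z)$ in case (R) and is absent in case (E).

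Applying $\A_0^a$ in $x$ and using (\ref{tail}) gives $Z\les\mathcal M+o(E+Z)$. If $\beta\leq d$, applying $\A_1^a$ in $x$ and $\A_1^b$ in $y$ gives $E\les\mathcal M+o(E+Z)$. If $\beta=d+1$, then $E\les q$. For large $\Lambda$ it follows that $E+Z\les\mathcal M$.

\emph{Suppose $b\leq t/\Lambda$.} By (\ref{S2}) and (\ref{S3}),
\be\label{inner}
K_t(x,y)=\sum_{i,j}\la K_t\varphi_i,\varphi_j\ra\psi_i(x)\psi_j(y)+O\big(t^{-d}+t^{-d}\theta(t)(w(x)+w(y))\big).
\ee
Apply $\A_\iota^a$ in $x$ and $\A_\iota^b$ in $y$. By (\ref{S1}) and Lemma \ref{sharp},
$$
\nu(t)(ab)^{-\beta_\iota}\les\mathcal M+t^{-d}\theta(t)a^{-\beta_\iota}.
$$
In case (R), the last term is $(b/t)^{d-2}$ times the left side, so it can be absorbed. The left side is comparable to $Z$, and $E\les Z$ because $\beta\geq d-1$.

In case (E), the last term equals $(at)^{-\beta}$, and $E\asymp\nu(t)(ab)^{-\beta}+(at)^{-\beta}$. With $\Lambda$ now fixed, the first part of the proof and the monotonicity of $M_t$ give
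$$
(at)^{-\beta}\les E_t(a,\Lambda t)\les M_t(a,\Lambda t)+t^{-d}\les\mathcal M.
$$
Hence $E\les\mathcal M$.
\end{proof}

\section{Heat kernel and maximal function bounds}

\begin{proof}[Proof of Proposition \ref{heat}]
If $|x-y|\leq4\sqrt t$, use (\ref{S5}) with $r=\sqrt t$. Otherwise choose $r=2^l\sqrt t$ with $4r<|x-y|\leq8r$. Write $e^{-t\lambda^2}=h(\lambda)+m(\lambda)$, where
$$
h(\lambda)=(4\pi t)^{-1/2}\int_\R\zeta(s/r)e^{-s^2/4t}\cos(s\lambda)\,ds.
$$
Integration by parts gives $|m(\lambda)|\les e^{-cr^2/t}(1+r|\lambda|)^{-d-1}$. The identity (\ref{out}) holds with $e^{-tH}P_+$ on the left. By (\ref{S5}) and (\ref{neg}),
$$
|e^{-tH}P_+(x,y)|\les e^{-cr^2/t}\big(r^{-d}+\one_{a+b\leq10r}(E_r+Z_r)\big)+|P_0(x,y)|+e^{-c(a+b)}.
$$
Here $E_r+|P_0(x,y)|\les E_{\sqrt t}$, and neither term occurs if $\ker H=\{0\}$. If $a+b\leq10r$, then $Z_r\asymp rt^{-1/2}Z_{\sqrt t}$.

The last term occurs only if $H$ has negative eigenvalues. If $a+b\geq t$, it is at most $e^{-c(t+a+b)/2}$. If $a+b\leq t$, it is at most $e^{-2c\sqrt t}e^{-c|x-y|^2/2t}$, because $a+b\geq|x-y|\geq4\sqrt t$. Decreasing $c$ completes the proof.
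\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
By Theorem \ref{majorant} and the decay of the eigenfunctions, for all $t>0$,
$$
|K_t(x,y)|\les p_t(x,y)+(ab)^{-\beta}+\frac{(ab)^{2-d}}{I(a+b)},
$$
where the last term is present only in case (R). The first term is controlled by the Hardy--Littlewood maximal function. The second is a rank one kernel, bounded on $L^p$ when $|\frac1p-\frac12|<\frac\beta d-\frac12$. For $d=3$, the third is at most $(|x||y|(|x|+|y|))^{-1}$, which is bounded on $L^p$ for $3/2<p<3$ by Schur's test with power weights. For $d=4$, it is bounded on $L^2$ by Schur's test with the weight $\la x\ra^{-2}I(\la x\ra)^{-1/2}$. Since $\beta\geq d-1$ in case (R), this proves sufficiency.

Conversely, suppose that $K_t$ is uniformly bounded on $L^p$ with $p\neq2$. By duality we may take $p<2$. In case (E) with $\beta<d$, letting $t\to0$ shows that $P_+\varphi_1=\varphi_1-\psi_1$ is in $L^p$. So $\beta p>d$.

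In case (R) with $d=4$, (\ref{near}) gives $\|K_t\varphi_0\|_p\ges t^{4/p-2}/\log t$, which is unbounded. In case (R) with $d=3$, (\ref{inner}) and Lemma \ref{sharp} give $K_t(x,y)\ges(t|x||y|)^{-1}$ for $x,y$ in $D=\{\Lambda\leq|x|\leq t/\Lambda\}$, with $\Lambda$ large. Hence
$$
\|K_t\|_{L^p\to L^p}\ges t^{-1}\big\||x|^{-1}\big\|_{L^p(D)}\big\||x|^{-1}\big\|_{L^{p'}(D)},
$$
which is unbounded as $t\to\infty$ if $p\leq3/2$.
\end{proof}

\appendix
\section{Zero energy states}\label{app}

Here $V\in\K_0$, so that $\|\one_{|y|>R}V\|_\K\to0$ as $R\to\infty$. Let $\Gamma$ be the fundamental solution of $-\Delta$. For $\psi\in\N$, the function $\psi+\Gamma*(V\psi)$ is harmonic and vanishes at infinity. So $\psi=-\Gamma*(V\psi)$. The next lemma extends to all orders a contraction argument from \cite[Appendix B]{BG}.

\begin{lemma}\label{multipole}
Let $\psi\in\N$ be $O(|x|^{-s})$, where $s=d-2+\ell$ and $\ell\geq0$ is an integer. Then $\psi(x)=|x|^{-s}(Y(x/|x|)+o(1))$ for a spherical harmonic $Y$ of degree $\ell$. If $Y=0$, then $\psi=O(|x|^{-s-1})$.
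\end{lemma}

\begin{proof}
Let $\Gamma_n(x,y)$ be the term of degree $n$ in the Taylor expansion of $\Gamma(x-y)$ at $y=0$. It equals $|y|^n|x|^{2-d-n}$ times a zonal harmonic of degree $n$ in $x/|x|$. For $n\leq\ell$, the integrals $J_n(x)=-\int\Gamma_n(x,y)V(y)\psi(y)\,dy$ converge, because $\int|V||y|^{2-d}<\infty$.

We prove by induction on $\ell$ that $\psi=J_\ell+o(|x|^{-s})$. The induction hypothesis and the decay of $\psi$ force $J_n=0$ for $n<\ell$. So $\psi-J_\ell=-\int\mathcal R(x,y)V(y)\psi(y)\,dy$, where $\mathcal R=\Gamma(x-y)-\sum_{n\leq\ell}\Gamma_n(x,y)$ satisfies
$$
|\mathcal R(x,y)|\les|x|^{-s}|y|^\ell\min(1,|y|/|x|)+\one_{|y|\geq|x|/2}|x-y|^{2-d}.
$$
For $|x|\geq R$, the region $|y|\leq R$ contributes at most $C_R|x|^{-s-1}$. For both $\tau=s$ and $\tau=s+1$,
$$
\int_{|y|>R}|\mathcal R(x,y)||V(y)||y|^{-\tau}dy\les\|\one_{|y|>R}V\|_\K\,|x|^{-\tau}.
$$
Using $\tau=s$ and letting $R$ grow proves the asymptotics.

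If $J_\ell=0$, let $N_\eta=\sup_{|x|\geq R}|\psi(x)|/(|x|^{-s-1}+\eta|x|^{-s})$, which is finite for $\eta>0$. For a large fixed $R$, the same bounds give $N_\eta\leq C_R+\frac12N_\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basis}]
Every zero energy state is $O(|x|^{2-d})$, so $\beta\geq d-2$. For $d\geq5$ this gives $\N\subset L^2$ and $\beta>d/2$. For $d=3,4$, Lemma \ref{multipole} shows that $\psi\in\N$ is in $L^2$ exactly when its coefficient of $|x|^{2-d}$ vanishes, and that then $\psi=O(|x|^{1-d})$. This coefficient is a nonzero multiple of $\int V\psi$. So $\beta\geq d-1$, and $\ker H$ has codimension at most one in $\N$.

Choose an orthonormal basis of $\ker H$ that diagonalizes the quadratic form $\psi\mapsto\|Y\|_{L^2(S^{d-1})}^2$, where $Y$ is the coefficient of $|x|^{-\beta}$. If $\beta\leq d$, this form is nonzero by the maximality of $\beta$, and we can arrange that $Y_1\neq0$.

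It remains to bound $\la\psi_0,\chi_r\psi_j\ra$ for $j\geq1$. For $d=4$ the product $\psi_0\psi_j$ is integrable. For $d=3$, let a bar denote the mean over spheres centered at $0$. By Newton's theorem and $\int V\psi_j=0$,
$$
\bar\psi_j(\rho)=\frac1{4\pi}\int_{|y|>\rho}\Big(\frac1\rho-\frac1{|y|}\Big)V\psi_j\,dy,\qquad\text{so}\qquad
\int_0^\infty\rho\,|\bar\psi_j(\rho)|\,d\rho\leq\int|y||V\psi_j|\,dy<\infty.
$$
Thus $\bar\psi_0\bar\psi_j\in L^1$. Next,
$$
\int\frac{|\psi_0-\bar\psi_0|}{|x|^2}\,dx\leq\int|V\psi_0|(y)\int\bigg|\frac1{|x-y|}-\frac1{\max(|x|,|y|)}\bigg|\frac{dx}{|x|^2}\,dy<\infty,
$$
since the inner integral is finite and, by scaling, independent of $y$. Thus $(\psi_0-\bar\psi_0)\psi_j\in L^1$. As $\chi_r$ is radial,
$$
\la\psi_0,\chi_r\psi_j\ra=\int\chi_r\bar\psi_0\bar\psi_j+\int\chi_r(\psi_0-\bar\psi_0)\psi_j=O(1).\qedhere
$$
\end{proof}

\end{document}
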